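\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\KL}{\mathrm{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Matching bounds for multipartite nearly orthogonal sets\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\beta(d,k,\ell,\F)$ be the largest size of a set of non-self-orthogonal vectors in $\F^d$ in which any $\ell+1$ subsets of size $k+1$ have pairwise orthogonal representatives. Nenadov and Verlinde, extending work of Haviv, Mattheus, Milojevi\'c and Wigderson, proved that $\beta(d,k,\ell,\F)\ge d^{\delta k/\log k}$ in characteristic $p$, for some $\delta=\delta(p,\ell)>0$. The exponent is a factor $\log k$ away from the Ramsey upper bound $\binom{d+k}{k}$. We show that for large $d$ one can take $\delta=c/(p\ell)$ with an absolute constant $c$, and that this is best possible up to the value of $c$. Indeed, over every finite field we prove a matching upper bound for all $k\le d\le k^{2-\epsilon}$, and it holds already for ordinary nearly orthogonal sets. Thus the logarithm is necessary in this range, and the Ramsey bound does not have the right exponent. For instance, the largest $k$-nearly orthogonal set in $\F_2^d$ has size $2^{\Theta(k)}$ throughout the range. The upper bound rests on an inverse theorem for sums of random vectors, which we derive from the polynomial Freiman--Ruzsa theorem.
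\end{abstract}

\section{Introduction}

Let $\F$ be a field and let $d$ and $k\ge\ell$ be positive integers. A set of non-self-orthogonal vectors in $\F^d$ is \emph{$(k,\ell)$-nearly orthogonal} if among any $k+1$ of its members some $\ell+1$ are pairwise orthogonal. We write $\alpha(d,k,\ell,\F)$ for the maximum size of such a set. The multipartite variant $\beta(d,k,\ell,\F)$ asks for more: whenever $A_1,\dots,A_{\ell+1}$ are subsets of size $k+1$, not necessarily disjoint, there must be pairwise orthogonal $v_1\in A_1,\dots,v_{\ell+1}\in A_{\ell+1}$. Taking the subsets equal shows that $\beta\le\alpha$.

The problem goes back to Erd\H{o}s, who considered $\F=\mathbb R$. There Alon and Szegedy \cite{AS} obtained the lower bound $d^{\Omega(\log k/\log\log k)}$ from random tensor products, and Balla \cite{Balla} extended it to the bipartite setting. Over any field, the Erd\H{o}s--Szekeres bound \cite{ES} applied to the orthogonality graph gives
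\begin{equation}\label{eq:ramsey}
\alpha(d,k,1,\F)<\binom{d+k}{k}.
\end{equation}

Finite fields entered through the work of Codenotti, Pudl\'ak and Resta \cite{CPR} on circuit complexity. Superlinear constructions for $k=2$ over $\F_2$ were found by Golovnev and Haviv \cite{GH} and by Bamberg, Bishnoi, Ihringer and Ravi \cite{BBIR}. For general $k$, Chawin and Haviv \cite{CH} proved $\beta(d,k,1,\F_2)\ge d^{\Omega(k/\log k)}$. Haviv, Mattheus, Milojevi\'c and Wigderson \cite{HMMW} obtained a bound of the same form for $\beta(d,k,1,\F)$ and for $\alpha(d,k,\ell,\F)$ in every positive characteristic. Both results are contained in the theorem of Nenadov and Verlinde \cite{NV}, who introduced the multipartite variant: if $\F$ has characteristic $p$ and $d\ge k\ge \ell+1$, then
\begin{equation}\label{eq:NV}
\beta(d,k,\ell,\F)\ge d^{\delta k/\log k}
\end{equation}
for some $\delta=\delta(p,\ell)>0$. The constant produced by their proof is as small as $p^{-\Omega(\ell^2)}$.

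The exponents in \eqref{eq:ramsey} and \eqref{eq:NV} differ by a factor of order $\log k$ as soon as $d\ge k^{1+\epsilon}$, and Haviv et al.\ asked for this gap to be narrowed. It is natural to hope that the logarithm is a defect of the tensor product construction, and that the truth is $\binom{d+k}{k}^{\Omega(1)}$. We show that this is false, and we find the right dependence of $\delta$ on $p$ and $\ell$. Our first result strengthens \eqref{eq:NV}.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every prime $p$ and integer $\ell\ge1$ there is $d_0$ such that, for every field $\F$ of characteristic $p$ and all integers $k\ge\ell+1$ and $d\ge\max\{k,d_0\}$,
\[
\beta(d,k,\ell,\F)\ge d^{\,ck/(p\ell\ln k)}.
\]
\end{thm}

\noindent
For $d<d_0$ the bound \eqref{eq:NV} is given by the standard basis, so Theorem \ref{thm:lower} implies \eqref{eq:NV}. Our second and main result is an upper bound.

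\begin{thm}\label{thm:upper}
For every finite field $\F$ of characteristic $p$ and every $\epsilon>0$ there is $C$ such that, for all positive integers $d$ and $k\ge\ell$ and all real $\rho$ with $1/d\le\rho\le1-1/p$,
\[
\alpha(d,k,\ell,\F)\le k+\rho^{-k/\ell}\exp\big(C\sqrt{\rho}\,d^{1/2+\epsilon}\big).
\]
\end{thm}

\noindent
Take $\rho=1-1/p$, so that $\ln(1/\rho)\le(2\ln2)/p$. If $d\le k^{2-\epsilon}$ then $d^{1/2+\epsilon/4}=o(k)$, and the two theorems meet.

\begin{cor}\label{cor:tight}
Fix a finite field $\F$ of characteristic $p$, an integer $\ell\ge1$ and $\epsilon>0$. If $k$ is sufficiently large and $k\le d\le k^{2-\epsilon}$, then
\[
d^{\,ck/(p\ell\ln k)}\le\beta(d,k,\ell,\F)\le\alpha(d,k,\ell,\F)\le d^{\,2k/(p\ell\ln k)}.
\]
\end{cor}

\noindent
So none of the factors $p$, $\ell$ and $\ln k$ in Theorem \ref{thm:lower} can be replaced by a function of smaller order. As an example, for $d=k^{3/2}$ Theorem \ref{thm:upper} gives $\alpha(d,k,1,\F_2)\le2^{k+o(k)}$, whereas \eqref{eq:ramsey} gives $k^{k/2+o(k)}$. For $d=k^a$ with fixed $a\ge2$, choosing $\rho$ slightly below $k^2/d$ improves \eqref{eq:ramsey} from $k^{(a-1+o(1))k}$ to $k^{(a-2+o(1))k}$. We do not close the logarithmic gap for $d\ge k^2$, and in particular not for fixed $k$ and $d\to\infty$. Our upper bound also does not cover infinite fields.

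The proof of Theorem \ref{thm:lower} uses random tensor products, as in \cite{AS,CH,HMMW,NV}, but analyses them differently. In place of containers for the bad tuples of vectors, we show that every bad tuple forces one of only $e^{o(k^2)}$ graphs of minimum degree $\Omega(k/\ell)$ into the non-orthogonality graph (Lemma \ref{lem:witness}). A union bound then excludes all of these graphs.

For Theorem \ref{thm:upper} we choose pairwise non-orthogonal vectors greedily. This is cheap as long as the Gram matrix has about as many non-zero entries as a random matrix. If it has fewer, we reduce its rank by a constant factor while keeping an $\exp(-d^{1/2+\epsilon})$ fraction of the vectors (Lemma \ref{lem:rank}). Statements of this kind are known as approximate duality. They were introduced by Ben-Sasson and Ron-Zewi \cite{BR}, and Ben-Sasson, Lovett and Ron-Zewi \cite{BLR} and Bhowmick, Dvir and Lovett \cite{BDL} derived versions with a fraction $\exp(-O(d/\log d))$ from the polynomial Freiman--Ruzsa conjecture, now a theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}. Very recently, polynomial bounds over $\F_2$ were obtained in \cite{LEE} from a result on rapid mixing. We need the exponent $1/2+\epsilon$ in every characteristic, and we prove the required mixing statement in Section \ref{sec:sums}. Both theorems are then proved in Section \ref{sec:orthogonal}.

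\section{Sums with a heavy atom}\label{sec:sums}

Throughout this section $G$ is a finite vector space over $\F_p$, and logarithms and entropies are taken to base $p$. For a probability measure $\mu$ on $G$, let $\mu^{*N}$ be the law of the sum of $N$ independent samples. If $\mu$ gives mass $p^{-T/N}$ to an affine subspace of dimension $T$, then $\mu^{*N}$ has an atom of mass at least $p^{-2T}$. The following lemma is an approximate converse.

\begin{lem}\label{lem:inverse}
For every prime $p$ and $\epsilon\in(0,1)$ there is $C$ such that the following holds. If $N\ge1$, $T\ge0$ and $\mu^{*N}(x)\ge p^{-T}$ for some $x\in G$, then some affine subspace of dimension at most $(1+\epsilon)T$ has $\mu$-measure at least $p^{-CT/N^{1-\epsilon}}$.
\end{lem}

We write $\Ent$ for entropy and $\MI$ for mutual information. If $X$ is a random vector and $B$ a random subspace, we regard the coset $X+B$ as a random set; in particular it determines $B$. The Ruzsa distance is $d[X;Y]=\Ent(X'-Y')-\frac12\Ent(X)-\frac12\Ent(Y)$, where $X',Y'$ are independent copies of $X,Y$. We use two known results.
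\begin{itemize}
\item The polynomial Freiman--Ruzsa theorem \cite[Theorem 1.3]{GGMT2}: for $G$-valued $X,Y$ there is a subspace $B$ with $d[X;U_B]=O_p(d[X;Y])$, where $U_B$ is uniform on $B$.
\item The entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT1}: for jointly distributed $U,V$, the average Ruzsa distance between their conditional laws given $U+V$ is at most
\[
3\MI(U;V)+2\Ent(U+V)-\Ent(U)-\Ent(V)=\MI(U;V)+\MI(U;U+V)+\MI(V;U+V).
\]
\end{itemize}

\begin{lem}\label{lem:pfr}
Let $U,V$ be $G$-valued random variables, let $W$ be any random variable, and put $W'=(W,U+V)$ and
$\delta=\MI(U;V\mid W)+\MI(U;U+V\mid W)+\MI(V;U+V\mid W)$. Then there is a subspace $B$, determined by $W'$, such that
\[
\Ent(U+B\mid W')=O_p(\delta)\qquad\text{and}\qquad \E\dim B\le\Ent(U\mid W')+O_p(\delta).
\]
\end{lem}

\begin{proof}
For a fixed subspace $B$ we have $d[X;U_B]=\Ent(X+B)+\frac12(\dim B-\Ent(X))$ and $\Ent(X)\le\Ent(X+B)+\dim B$. Hence both $\Ent(X+B)$ and $\dim B-\Ent(X)$ are at most $2d[X;U_B]$. Apply the first result above to the laws of $U$ and $V$ given each value of $W'$, and average using the second.
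\end{proof}

The next lemma says that entropy grows almost linearly under addition, unless a subspace prevents it. For independent variables over $\F_2$, a theorem of this kind is due to Cohen and Zakharov \cite{CZ}; see also Park \cite{Park}. We follow their strategy of raising the growth rate in small steps, and use the $p\times p$ array of \cite{GGMT2} to handle all primes. It is important for us that the variables may be weakly dependent. We write $X_I=(X_i)_{i\in I}$.

\begin{lem}\label{lem:growth}
For every prime $p$ and $\lambda^*<p$ there are $\gamma,C>0$ such that the following holds. Let $X_1,\dots,X_n$ be $G$-valued and exchangeable conditionally on a random variable $M$, and let $\tau\ge0$. Suppose that for all disjoint $I,J\subseteq[n]$,
\begin{enumerate}[(i)]
\item\label{it:indep} $\MI(X_I;X_J\mid M)\le\tau|I|$;
\item\label{it:free} $\Ent(Y\mid Y+B,M)\le\gamma\,\E\dim B+\tau(|I|+|J|)$ whenever $Y=\sum_{i\in I}c_iX_i$ with fixed $c_i\in\F_p$, and $B$ is a subspace determined by $(M,X_J)$.
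\end{enumerate}
Then for all $1\le m\le n/C$,
\[
\Ent(X_1+\dots+X_{pm}\mid M)\ge\lambda^*\,\Ent(X_1+\dots+X_m\mid M)-Cm\tau .
\]
\end{lem}

\begin{proof}
All entropies in this proof are conditional on $M$, and implicit constants depend only on $p$. A \emph{pattern of order $m$} is a pair $(Y,Z)$, where $Y$ is a fixed linear combination of $X_1,\dots,X_m$ and $Z$ is any function of these variables. \emph{Copies} $(Y_t,Z_t)$ of a pattern are obtained by evaluating the same functions on disjoint blocks of $m$ variables. Put
\[
e_r=\Ent(Y_1+\dots+Y_r\mid Z_1,\dots,Z_r).
\]
By \ref{it:indep}, if $F$ and $F'$ are functions of $X_I$, then conditioning further on variables outside $I$ decreases $\Ent(F\mid F')$ by at most $\tau|I|$. We use this freely.

Let $L=L(p)$ be a large constant, and define $g_0=p$ and $1/g_{j+1}=1/g_j+1/L$. We prove by induction on $j$ that, if $\gamma\le g_j/(2p^2)$, then every pattern of order $m\le n/p^{2j+1}$ satisfies
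\begin{equation}\label{eq:induction}
e_p\ge(p-g_j)e_1-2^jm\tau .
\end{equation}
As $g_j\to0$, the lemma follows by taking $Y=X_1+\dots+X_m$ and $Z$ constant.

The case $j=0$ is trivial. Assume the statement for $j$, let $\gamma\le g_{j+1}/(2p^2)$, and fix a pattern of order $m\le n/p^{2j+3}$. Write
\[
g=g_j,\qquad\lambda=p-g,\qquad E=2^jm\tau,\qquad y=pe_1-e_p,\qquad \Delta=e_p-\lambda e_1+2E .
\]
Then $\Delta\ge E$ by \eqref{eq:induction}. Our goal is the inequality $gy=O(\Delta)$.

We also need a vector form of \eqref{eq:induction}. Let $\bY$ be a tuple of at most $p$ linear combinations of a block of at most $p^2m$ variables, and let $Z'$ be a function of that block. Apply \eqref{eq:induction} to each coordinate of $\bY$, adding the previous coordinates to $Z'$. By the chain rule, $p$ copies of $(\bY,Z')$ satisfy
\begin{equation}\label{eq:vector}
\Ent(\bY_1+\dots+\bY_p\mid Z'_1,\dots,Z'_p)\ge\lambda\,\Ent(\bY\mid Z')-O(E).
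\end{equation}

\paragraph{Rows and columns.}
Take copies $(Y_{ab},Z_{ab})$ of our pattern, indexed by $(a,b)\in\F_p^2$. Let $\bZ$ be the tuple of all $Z_{ab}$, let $\bR=(\sum_bY_{ab})_a$ and $\bK=(\sum_aY_{ab})_b$ be the row and column sums, let $S$ be the total sum, and put $W=(S,\bZ)$. Apply \eqref{eq:vector} to the entries of a row, given their sum and the $Z_{ab}$ in that row, and apply \eqref{eq:induction} to a row sum. This gives
\[
\Ent(\bK\mid\bR,\bZ)\ge\lambda y-O(E)\qquad\text{and}\qquad e_{p^2}\ge\lambda e_p-O(E).
\]
Since $\Ent(\bK\mid W)\le pe_p-e_{p^2}$, the first inequality yields
\[
\MI(\bR;\bK\mid W)+(e_{p^2}-\lambda e_p)\le p(e_p-\lambda e_1)+O(E).
\]
Both terms on the left are at least $-O(E)$. Therefore
\begin{equation}\label{eq:rows}
\MI(\bR;\bK\mid W)=O(\Delta)\qquad\text{and}\qquad e_{p^2}\le\lambda e_p+O(\Delta).
\end{equation}
Now set
\[
U=\sum_{a,b}aY_{ab},\qquad V=\sum_{a,b}bY_{ab},\qquad z=\Ent(U\mid W).
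\]
The variables $U$, $V$ and $U+V$ are functions of the sums along the lines $a=\mathrm{const}$, $b=\mathrm{const}$ and $a+b=\mathrm{const}$, respectively. By exchangeability, the first bound in \eqref{eq:rows} holds for any two of these three families of lines. So Lemma \ref{lem:pfr} provides a subspace $B$, determined by $M$ and $W'=(W,U+V)$, with
\begin{equation}\label{eq:local}
\Ent(U+B\mid W')=O(\Delta),\qquad\E\dim B\le z+O(\Delta),\qquad\Ent(U\mid W')\ge z-O(\Delta).
\end{equation}

\paragraph{A lower bound on $z$.}
Let $P=\{(0,0)\}\cup\{(1,b):b\ne0\}$, a set of $p$ positions, and let $\Sigma$ be the sum of the entries in $P$. Given all entries outside $P$, knowing $S$ amounts to knowing $\Sigma$, and knowing $U$ amounts to knowing $\Sigma-Y_{00}$. Hence, by symmetry and subadditivity,
\begin{equation}\label{eq:zlarge}
z\ge\Ent(Y_{00}\mid\Sigma,Z_P)-O(E)\ge\tfrac1p\Ent(Y_P\mid\Sigma,Z_P)-O(E)\ge y/p-O(E).
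\end{equation}

\paragraph{Adding copies of $U$: an upper bound.}
Take $p$ copies of the whole array, indexed by $t\in[p]$. For a variable $F$ defined from the array, let $F^*=(F_1,\dots,F_p)$ be the tuple of its copies and, where this makes sense, let $F^+$ be their sum. We estimate $z^+=\Ent(U^+\mid W^*)$ in two ways.

Each coordinate of $\bR^+$ is a sum of $p^2$ copies of $Y$, and $\bR^+$ determines $S^+$ and $U^+$. By the chain rule and \eqref{eq:vector},
\begin{align*}
pe_{p^2}\ge\Ent(\bR^+\mid\bZ^*)
&\ge\Ent(S^+\mid\bZ^*)+z^++\Ent(\bR^+\mid U^*,W^*)\\
&\ge z^++\lambda\big(\Ent(S\mid\bZ)+\Ent(\bR\mid U,W)\big)-O(E).
\end{align*}
The bracket equals $\Ent(\bR\mid\bZ)-z\ge pe_p-z-O(E)$. With \eqref{eq:rows} we obtain
\begin{equation}\label{eq:zplus}
z^+\le\lambda z+O(\Delta).
\end{equation}

\paragraph{Adding copies of $U$: a lower bound.}
Let $B_{-t}=\sum_{t'\ne t}B_{t'}$. The sum $U^+$ and the cosets $U_1+B_1,\dots,U_p+B_p$ together determine each coset $U_t+B_{-t}$. Consequently
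\[
\Ent(U^*\mid (W')^*)\le z^++\sum_t\Ent(U_t+B_t\mid W'_t)+\sum_t\Ent(U_t\mid U_t+B_{-t}).
\]
By \eqref{eq:local}, the left side is at least $pz-O(\Delta)$ and the first sum is $O(\Delta)$. The subspace $B_{-t}$ is determined by $M$ and the arrays other than the $t$-th, so \ref{it:free} and \eqref{eq:local} bound the second sum by $p^2\gamma z+O(\Delta)\le gz/2+O(\Delta)$. Thus $z^+\ge(p-g/2)z-O(\Delta)$.

Comparing this with \eqref{eq:zplus} gives $gz=O(\Delta)$, and then $gy=O(\Delta)$ by \eqref{eq:zlarge}. The implicit constant does not depend on $j$ or $L$, so we may assume that $gy\le L\Delta=L(ge_1-y+2E)$. Rearranging,
\[
y\le\frac{Lg}{L+g}\,e_1+2E=g_{j+1}e_1+2^{j+1}m\tau,
\]
which is \eqref{eq:induction} for $j+1$.
\end{proof}

To prove Lemma \ref{lem:inverse} we use the conditional Kullback--Leibler divergence
\[
\KL(X\mid W\,\|\,\mu)=\E[-\log\mu(X)]-\Ent(X\mid W)=\KL(X\,\|\,\mu)+\MI(X;W).
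\]
If a subspace $B$ is determined by $W$, then the data processing inequality gives
\begin{equation}\label{eq:processing}
\E[-\log\mu(X+B)]\le\Ent(X+B\mid W)+\KL(X\mid W\,\|\,\mu).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:inverse}]
Some point has $\mu$-measure at least $\mu^{*N}(x)\ge p^{-T}$. We may therefore assume that $T>0$ and that $N$ is large in terms of $p$ and $\epsilon$.

\paragraph{Conditioning on the atom.}
Let $\xi_1,\dots,\xi_N$ be independent samples from $\mu$, conditioned to have sum $x$. They are exchangeable. Hence the non-negative numbers $\KL(\xi_i\mid\xi_{[i-1]}\,\|\,\mu)$ are non-decreasing in $i$. Their sum is $-\log\mu^{*N}(x)\le T$, so those with $i\le N/2$ are at most $2T/N$. It follows that for disjoint sets $I,J$ of indices at most $N/2$,
\begin{equation}\label{eq:bridge}
\MI(\xi_I;\xi_J)\le\KL(\xi_I\mid\xi_J\,\|\,\mu^{\otimes I})\le2T|I|/N .
\end{equation}
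Moreover, for any $I\subseteq[N]$ the sum $\sum_{i\in I}\xi_i$ is a function both of $\xi_I$ and of $\xi_{[N]\setminus I}$. Therefore
\begin{equation}\label{eq:partial}
\Ent\Big(\sum_{i\in I}\xi_i\Big)\le\MI(\xi_I;\xi_{[N]\setminus I})\le\KL(\xi_{[N]}\,\|\,\mu^{\otimes N})\le T .
\end{equation}
We first prove the lemma with the weaker bound $CT$ on the dimension.

\paragraph{Choosing the subspace.}
Let $\gamma$ and $C_0$ be the constants of Lemma \ref{lem:growth} for $\lambda^*=p^{1-\epsilon}$. Put $n=\lfloor N/(4p)\rfloor$ and $\tau=pT/n\ge2T/N$. Split $\{2n+1,\dots,(p+1)n\}$ into sets $I_c$ of size $n$, one for each non-zero $c\in\F_p$, and let
\[
Q=\sum_{c\ne0}c\sum_{i\in I_c}\xi_i .
\]
Among all integers $0\le r\le2n$ and all subspaces $A$ determined by $\xi_{[r]}$, choose a pair minimising
\begin{equation}\label{eq:potential}
\Ent(Q+A\mid\xi_{[r]})+\gamma\,\E\dim A+\tau r .
\end{equation}
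By \eqref{eq:partial} the minimum is at most $\Ent(Q)\le pT$, so $r\le n$ and $\E\dim A\le pT/\gamma$. Let $M=\xi_{[r]}$, let $\pi\colon G\to G$ be a linear map with kernel $A$ which is determined by $M$, and set $X_i=\pi(\xi_{r+i})$ for $i\in[n]$. These variables are exchangeable given $M$, and satisfy condition \ref{it:indep} of Lemma \ref{lem:growth} by \eqref{eq:bridge}.

To check \ref{it:free}, consider $I,J,Y,B$ as in that condition. By exchangeability we may move the indices, without changing the joint law of $(M,Y,B)$, so that two things hold. First, $B$ is determined by $M'=\xi_{[r+|J|]}$. Second, $Y=\pi(Q-Q')$, where $Q'$ is obtained from $Q$ by deleting at most $|I|$ terms. The subspace $A'=\pi^{-1}(B)$ contains $A$ and has dimension at most $\dim A+\dim B$. Comparing $(r,A)$ with $(r+|J|,A')$ in \eqref{eq:potential} gives
\[
\Ent(Q+A\mid Q+A',M')\le\Ent(Q+A\mid M)-\Ent(Q+A'\mid M')\le\gamma\,\E\dim B+\tau|J| .
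\]
Given $M''=(M',Q')$, the coset $Q+A$ determines $Y$, and $Y+B$ determines $Q+A'$. So the same bound holds for $\Ent(Y\mid Y+B,M'')$. Replacing $M''$ by $M$ increases this entropy by
\[
\MI(Y;M''\mid Y+B,M)\le\MI(Y;M''\mid B,M)\le\MI(Y;M''\mid M)\le\tau|I|,
\]
where we used that $B$ is determined by $M''$, and then \eqref{eq:bridge}. This proves \ref{it:free}.

\paragraph{Descending to one sample.}
Let $h_i=\Ent(X_1+\dots+X_{p^i}\mid M)$, and let $i_0$ be the largest integer with $p^{i_0}\le n/C_0$. We have $h_{i_0}\le T$ by \eqref{eq:partial}, and $h_i\le p^{-(1-\epsilon)}(h_{i+1}+C_0p^i\tau)$ for $i<i_0$ by Lemma \ref{lem:growth}. Hence
\[
\Ent(\xi_{r+1}+A\mid M)=h_0\le p^{-(1-\epsilon)i_0}T+C_0\tau\sum_{i<i_0}p^{\epsilon i}=O_{p,\epsilon}(T/N^{1-\epsilon}).
\]
By \eqref{eq:processing} and \eqref{eq:bridge}, the random variable $\dim A-N^{1-\epsilon}\log\mu(\xi_{r+1}+A)$ has expectation at most $C_1T$ for some $C_1=C_1(p,\epsilon)$. Fixing a suitable outcome, we obtain an affine subspace of dimension at most $C_1T$ and measure at least $p^{-C_1T/N^{1-\epsilon}}$. After increasing $C_1$, this weak form of the lemma holds for all $N\ge1$ and $T\ge0$.

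\paragraph{Reducing the dimension.}
Let $L$ be an integer which is large in terms of $p$, $\epsilon$ and $C_1$, and assume that $N\ge4^L$. By \eqref{eq:partial} and the pigeonhole principle, there is $b=2^i\lfloor N/4^L\rfloor$ with $0\le i<L$ such that
\[
U=\xi_1+\dots+\xi_b\qquad\text{and}\qquad V=\xi_{b+1}+\dots+\xi_{2b}
\]
satisfy $\Ent(U+V)\le\Ent(U)+T/L$. By \eqref{eq:bridge}, both $\MI(U;V)$ and $\KL(U\,\|\,\mu^{*b})$ are at most $2Tb/N\le T/L$. Also
\[
\MI(U;U+V)=\MI(V;U+V)=\Ent(U+V)-\Ent(U)+\MI(U;V)\le2T/L .
\]
Let $B$ be the subspace given by Lemma \ref{lem:pfr} with $W$ constant, and put $T'=-\log\mu^{*b}(U+B)$. Then $\E\dim B\le T+O_p(T/L)$, and $\E T'=O_p(T/L)$ by \eqref{eq:processing}. As $L$ is large, we can fix an outcome with
\[
\dim B+C_1T'\le(1+\epsilon)T .
\]
Apply the weak form to the image of $\mu$ in $G/B$, with $b$ and $T'$ in place of $N$ and $T$. The preimage of the resulting affine subspace has dimension at most $(1+\epsilon)T$ and measure at least $p^{-2T/b^{1-\epsilon}}$. Since $b\ge N/(2\cdot4^L)$, this completes the proof.
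\end{proof}

\section{Nearly Orthogonal Sets}\label{sec:orthogonal}

We begin with the upper bound. In a random matrix over $\F_p$ the proportion of non-zero entries is about $1-1/p$. The following lemma turns any deficit into a drop in rank. Its proof amplifies a bias by passing to sums, as in Bourgain's extractor \cite{Bourgain} and in \cite{BR,BLR}.

\begin{lem}\label{lem:rank}
For every prime $p$ and $\epsilon\in(0,1/9]$ there is $C$ such that the following holds. Let $\sigma>0$, and let $\Lambda$ be a symmetric $n\times n$ matrix over $\F_p$ of rank $R\ge12$ in which the proportion of non-zero entries is at most $(1-1/p)(1-p^{-\sigma})$. Then $\Lambda$ has a principal submatrix of rank at most $3R/4$ and order at least $p^{-\kappa}n$, where $\kappa=CR^{(1+\epsilon)/2}\sigma^{(1-\epsilon)/2}$.
\end{lem}

\begin{proof}
The matrix $\Lambda$ induces a non-degenerate symmetric bilinear form on the $R$-dimensional space $G=\F_p^n/\ker\Lambda$, and $\Lambda_{ij}=\langle v_i,v_j\rangle$ where $v_i$ is the image of the $i$-th basis vector. Let $\mu$ be the law of $v_i$ for a uniformly random $i$, and put $N=\lfloor\sqrt{R/(40\sigma)}\rfloor$. If $N=0$, then $\kappa\ge R$ for $C\ge\sqrt{40}$, and we keep the indices at which $v_i$ takes its most popular value. So assume that $N\ge1$.

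For a non-trivial additive character $\chi$ of $\F_p$, write $f(\nu,\nu')=\E\,\chi(\langle u,v\rangle)$, where $u\sim\nu$ and $v\sim\nu'$ are independent. The average of $f(\mu,\mu)$ over the $p-1$ choices of $\chi$ is $1-\frac{p}{p-1}\Pr[\langle u,v\rangle\ne0]\ge p^{-\sigma}$. Fix $\chi$ with $|f(\mu,\mu)|\ge p^{-\sigma}$. Let $\nu$ be the law of the difference of two independent samples from $\mu^{*N}$. For every $\nu'$, Jensen's inequality gives
\[
f(\nu,\nu')=\E_{v\sim\nu'}\big|\E_{u\sim\mu}\chi(\langle u,v\rangle)\big|^{2N}\ge|f(\mu,\nu')|^{2N}.
\]
Using this twice, and then the Cauchy--Schwarz inequality and Parseval's identity, we get
\[
p^{-R/10}\le p^{-4N^2\sigma}\le f(\nu,\nu)\le p^{R/2}\sum_x\nu(x)^2\le p^{R/2}\max_x\mu^{*N}(x).
\]
So Lemma \ref{lem:inverse} applies with $T=3R/5$. It gives an affine subspace of dimension at most $2R/3$ and measure at least $p^{-O(R/N^{1-\epsilon})}\ge p^{-\kappa}$. The vectors $v_i$ lying in it span a space of dimension at most $2R/3+1\le3R/4$, and their indices give the required submatrix.
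\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Implicit constants may depend on $\F$ and $\epsilon$. We may assume that $\epsilon\le1/9$, and it suffices to prove the bound with $2\epsilon$ in place of $\epsilon$. Note that $d\ge2$.

Let $A\subseteq\F^d$ be $(k,\ell)$-nearly orthogonal and put $t=\lfloor k/\ell\rfloor$. Remove from $A$, for as long as possible, sets of $t+1$ pairwise non-orthogonal vectors. A union of at most $\ell$ such sets contains no $\ell+1$ pairwise orthogonal vectors, and hence has size at most $k$. Since $\ell(t+1)>k$, we remove fewer than $\ell$ sets and at most $k$ vectors. It remains to show that the set $A'$ of remaining vectors satisfies
\begin{equation}\label{eq:goal}
|A'|\le\rho^{-t}\exp\big(O(\sqrt\rho\,d^{1/2+2\epsilon})\big).
\end{equation}
As $|A'|\le|\F|^d$, we may assume that $t=O(d)$.

By averaging, there is an $\F_p$-linear map $\phi\colon\F\to\F_p$ such that $\phi(\langle v,v\rangle)\ne0$ for at least half of the vectors $v\in A'$. Form the matrix $(\phi(\langle u,v\rangle))_{u,v}$ on these vectors. It is symmetric, has non-zero diagonal and has rank at most $[\F:\F_p]\,d$. Moreover, each of its principal submatrices of order $t+1$ contains a zero.

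Put $\rho'=(1-1/d)\rho$ and define $\sigma$ by $\rho'=(1-1/p)(1-p^{-\sigma})$. We have $p^{-\sigma}\ge1/d$, and $\sigma=O(\rho)$ if $\rho\le1/4$. So $\sigma=O(\rho\ln d)$ in all cases. Since $\rho\ge1/d$, we can choose $\kappa=O(\sqrt\rho\,d^{1/2+\epsilon}\ln d)$ with $\kappa\ge11$ which bounds the exponent in Lemma \ref{lem:rank} for every rank that can occur. Repeat the following until the matrix is empty, where $n$ denotes its current order.
\begin{enumerate}[(a)]
\item If some row has at least $\rho'n$ non-zero entries, record its index and keep only the other indices at which this row is non-zero.
\item Otherwise, if the rank is at least $12$, pass to the submatrix given by Lemma \ref{lem:rank}. If the rank is at most $11$, keep the indices of a largest class of identical rows.
\end{enumerate}
The recorded indices span a submatrix without zeros, so step (a) occurs at most $t$ times. Once we have passed to identical rows, the matrix has no zeros and only step (a) can occur. So step (b) occurs $O(\ln d)$ times. Step (a) multiplies $n+p$ by at least $\rho'$, because $\rho'n-1+p\ge\rho'(n+p)$, and step (b) multiplies it by at least $p^{-\kappa}$. At the end $n+p=p$. Hence
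\[
|A'|/2\le p\cdot(\rho')^{-t}\,p^{O(\kappa\ln d)}.
\]
Finally $(\rho')^{-t}=O(\rho^{-t})$ because $t=O(d)$, and \eqref{eq:goal} follows.
\end{proof}

We turn to the lower bound. Call a tuple $(A_1,\dots,A_{\ell+1})$ of $(k+1)$-element vertex sets in a graph \emph{bad} if there are no distinct, pairwise non-adjacent vertices $v_i\in A_i$. The next lemma takes the place of the container argument in \cite{NV}. We use the symmetric local lemma \cite{AlonSpencer}, Szemer\'edi's regularity lemma in the form that refines a given partition into parts of possibly unequal sizes, and the counting lemma \cite[Chapter 2]{Zhao}.

\begin{lem}\label{lem:witness}
For every $\ell\ge1$ and $\eta>0$ there is $C$ such that the following holds. Let $k\ge48\ell$ and $b=\lfloor k/(48\ell)\rfloor$. Then there is a family $\mathcal F$ of graphs such that
\begin{itemize}
\item $|\mathcal F|\le Ce^{\eta k^2}$;
\item every member of $\mathcal F$ has minimum degree at least $2b$;
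\item every graph with a bad tuple contains a copy of a member of $\mathcal F$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(A_1,\dots,A_{\ell+1})$ be a bad tuple in a graph $\Gamma$, and put $V=\bigcup_iA_i$ and $s=|V|\le(\ell+1)(k+1)$.

We start with an observation. Suppose that $F$ is a graph on $V$ with no subgraph of minimum degree at least $2b$, and that $P\subseteq V^2$ has size at most $(k+1)^2/(12\ell)$. Then there are distinct $v_i\in A_i$, pairwise non-adjacent in $F$, with $(v_i,v_j)\notin P$ for all $i<j$. Indeed, $F$ has an orientation with out-degrees at most $2b-1$, so at most $4b(k+1)\le(k+1)^2/(12\ell)$ pairs in $A_i\times A_j$ are equal or adjacent. If the $v_i$ are chosen uniformly and independently, each pair $i<j$ thus fails with probability at most $1/(6\ell)$. It shares an index with $2\ell-2$ other pairs, and $e(2\ell-1)<6\ell$, so the local lemma applies.

Taking $F=\Gamma[V]$ and $P=\emptyset$ shows that $\Gamma[V]$ has a subgraph of minimum degree at least $2b$. This proves the lemma when $k$ is bounded in terms of $\ell$ and $\eta$, so assume that $k$ is large.

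Let $\zeta>0$ be small in terms of $\ell$ and $\eta$, and let $\zeta'\le\zeta$ be small in terms of $\zeta$ and $\ell$. Partition $V$ into a bounded number of parts of size at most $\zeta s$ so that each $A_i$ is a union of parts. By the regularity lemma, there is a refinement into at most $h=h(\ell,\eta)$ parts in which at most $\zeta s^2$ ordered pairs of vertices lie in pairs of parts that are not $\zeta'$-regular. Call a pair of distinct parts \emph{full} if its density in $\Gamma$ is at least $1-\zeta$, and let $F$ consist of the edges of $\Gamma$ in full pairs. Let $P$ consist of the ordered pairs of vertices that lie in one part, or in an irregular pair, or form a non-edge in a full pair. Then $|P|\le3\zeta s^2\le(k+1)^2/(12\ell)$.

Suppose that the observation applies to $F$ and $P$. The parts containing the resulting vertices $v_i$ are then distinct, pairwise regular and not full, and the $i$-th of them lies in $A_i$. The counting lemma, applied to the complement of $\Gamma$, finds pairwise non-adjacent vertices in these parts, which is impossible as the tuple is bad. So $F$ has a subgraph of minimum degree at least $2b$.

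For given $s$, the graph $F$ is determined by the partition, the full pairs and the non-edges inside them. Up to isomorphism this leaves at most $h^s2^{h^2}\sum_{i\le\zeta s^2}\binom{s^2}{i}$ possibilities. Summed over $s$, this is at most $e^{\eta k^2}$ for small $\zeta$ and large $k$. We form $\mathcal F$ by taking one subgraph of minimum degree at least $2b$ from each $F$ that arises.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We take $c=1/3840$. It is enough to treat $\F=\F_p$. Let $b=\lfloor k/(48\ell)\rfloor$. If $b<5p$, then $ck/(p\ell\ln k)\le1$ and the standard basis gives the bound. So assume that $b\ge5p$; in particular $k\ge480$ and $b\ge k/(96\ell)$. Let $m\ge1$ be the largest integer with $k^m\le d$, and put
\[
n=\lfloor e^{mb/(16p)}\rfloor .
\]
Since $k^{m+1}>d\ge d_0$, we may assume that $mk$ is large in terms of $p$ and $\ell$.

At least a third of the vectors in $\F_p^k$ are non-self-orthogonal, as one sees by fixing all but the last coordinate. Choose such vectors $x_i^z$, for $i\in[n]$ and $z\in[m]$, uniformly and independently, and let $w_i=x_i^1\otimes\dots\otimes x_i^m$, padded with zeros to lie in $\F_p^d$. Then $\langle w_i,w_j\rangle=\prod_z\langle x_i^z,x_j^z\rangle$, so every $w_i$ is non-self-orthogonal. Let $\Gamma$ be the graph on $[n]$ in which distinct $i,j$ are adjacent if $\langle w_i,w_j\rangle\ne0$.

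Call a set $B\subseteq[n]$ of size $b$ \emph{deficient} if
\[
\sum_{z\in[m]}\dim\operatorname{span}\{x_i^z:i\in B\}<mb/2 .
\]
Expose the $mb$ vectors of $B$ in turn. Each lies in the span of the earlier ones with the same $z$ with probability at most $3p^{b-k}$. As $b\le k/48$ and $k\ge480$, the probability that some set is deficient is at most
\[
n^b\,2^{mb}\,(3p^{b-k})^{mb/2}\le\big(2\sqrt3\,e^{b/(16p)}p^{(b-k)/2}\big)^{mb}<1/2 .
\]

Let $\mathcal F$ and $C$ be given by Lemma \ref{lem:witness} with $\eta=1/(16p(96\ell)^2)$, and consider $F\in\mathcal F$, say with $s>2b$ vertices. In a random ordering of $F$, each vertex has at least $b$ earlier neighbours with probability at least $1/2$. Fix an ordering in which at least $s/2$ vertices have this property, and designate $b$ earlier neighbours for each of them. Now fix an injection of $V(F)$ into $[n]$, and expose the vectors of the image vertices in this order. If the designated set of a vertex is not deficient, then the conditional probability that the vertex is adjacent to all of that set is at most
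\[
3^m(1-1/p)^{mb/2}\le e^{-mb/(4p)},
\]
where we used $b\ge5p$. So the probability that no set is deficient and $\Gamma$ contains $F$ is at most $n^se^{-smb/(8p)}\le e^{-mb^2/(8p)}$. Since $\eta k^2\le b^2/(16p)$, the sum of these probabilities over $\mathcal F$ is at most $Ce^{-mb^2/(16p)}<1/2$.

Hence we can choose the vectors so that $\Gamma$ has no bad tuple. Indices carrying the same vector form a clique in $\Gamma$, so no vector occurs more than $k$ times among the $w_i$. The set $A=\{w_1,\dots,w_n\}$ therefore has the property defining $\beta(d,k,\ell,\F_p)$, and as $mk$ is large and $m\ge\ln d/(2\ln k)$,
\[
|A|\ge n/k\ge e^{mb/(20p)}\ge d^{\,k/(3840\,p\ell\ln k)}. \qedhere
\]
\end{proof}

\end{document}
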